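# A short construction of the boundary of a hyperbolic digraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamann constructed a boundary for hyperbolic semimetric spaces. It is preserved by quasi-isometries, refines the ends of locally finite digraphs, and carries a visual pseudo-semimetric. We give a short proof of this theorem from the definitions. One lemma on triangles handles all orientations at once. Frink's chain inequality, which the visual pseudo-semimetric needs in any case, then gives stability of quasi-geodesics by summing a series.

## 1. The theorem

### Definitions

A *semimetric* d: X×X → [0,∞] satisfies the axioms of a metric except symmetry and finiteness. Write x → y if d(x,y) < ∞. Throughout, X is either a geodesic semimetric space or the vertex set of a digraph. So whenever x → y there is a *geodesic*, a directed path from x to y of length d(x,y). We write [x,y] for any such path. Paths are directed, may be trivial, and are parametrised by length (by integers in a digraph). Their length is denoted by ℓ.

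For U ⊆ X put

$$B_r^+(U)=\{y: d(u,y)\le r\text{ for some }u\in U\},\qquad B_r^-(U)=\{y: d(y,u)\le r\text{ for some }u\in U\}.$$

A *ball* is an out-ball $B_r^+(x)$ or an in-ball $B_r^-(x)$. A *triangle* consists of three points and, for each two of them, a geodesic between them in one direction or the other. Following [GK2, H1], X is *δ-hyperbolic* if every side G of every triangle satisfies

$$G\subseteq B_\delta^+(P)\cup B_\delta^-(Q),$$

where P is the other side at the start of G and Q is the other side at its end. Hamann's additional assumptions (B1) and (B2) together say:

**(B)** There is a function f such that d(y,z) ≤ f(r) whenever y → z and y, z lie in a common ball of radius r.

These hypotheses are preserved by reversing all directions, so every statement has a *dual*.

A path is a *(γ,c)-quasi-geodesic* if each subpath, from u to v say, has length at most γd(u,v)+c. A *ray* is a path R of infinite length that starts at R(0), and an *anti-ray* is one that ends at R(0). In both cases R(t), for t ≥ 0, is the point at length t along R from or to R(0). A *quasi-ray* is a quasi-geodesic ray or anti-ray. By Lemma 2 below, quasi-rays eventually leave every ball, as [H2] requires.

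For quasi-rays write R ≤ Q if there is M such that, for all o ∈ X and r ≥ 0, some path from R to Q of length at most M avoids $B_r^+(o)\cup B_r^-(o)$. Write R ≈ Q if R ≤ Q and Q ≤ R. The *boundary* ∂X is the set of ≈-classes. Using only rays, or only anti-rays, gives $\partial^fX$ and $\partial^bX$. Using only geodesic rays and anti-rays gives the *geodesic boundary*.

For rays and anti-rays without repeated vertices in a digraph, write R ≼ Q if there are infinitely many disjoint paths from R to Q. The classes of this quasiorder are Zuther's *ends* [Z]. The classes of rays alone are the *f-ends*, and those of anti-rays alone are the *b-ends*.

A map φ: X → Y is a *(γ,c)-quasi-isometry* [GK1] if

$$\gamma^{-1}d(x,x')-c\le d(\varphi x,\varphi x')\le\gamma d(x,x')+c\quad\text{for all }x,x'\in X,$$

and every y ∈ Y is at distance at most c both to and from some φx.

**Theorem** (Hamann [H2]). *Let X and Y be δ-hyperbolic and satisfy (B).*

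**(a)** *The relation ≤ is a quasiorder on the quasi-rays of X. So ∂X is well defined and partially ordered.*

**(b)** *Every quasi-isometry X → Y canonically induces order isomorphisms ∂X → ∂Y, $\partial^fX\to\partial^fY$ and $\partial^bX\to\partial^bY$.*

**(c)** *If X is a digraph, then R ≤ Q implies R ≼ Q. If all out-degrees are finite, then every point of $\partial^fX$ and every f-end contains a geodesic ray. The dual statement holds for finite in-degrees. So for locally finite X, the boundary equals the geodesic boundary and maps canonically onto the ends.*

**(d)** *The map ∂X → ∂Y in (b) is a homeomorphism for the forward and the backward topologies.*

**(e)** *Let S ⊆ X be finite and nonempty, for instance a finite base. Let ε > 0 satisfy $a:=e^{\varepsilon(12\delta+4\delta f(\delta+1))}\le\sqrt2$. Then the pseudo-semimetric $d_{S,\varepsilon}$ on X ∪ ∂X is visual: outside the diagonal of X,*

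$$(3-2a)\,\rho_S^\varepsilon\le a^{-2}\rho_S^\varepsilon\le d_{S,\varepsilon}\le\rho_S^\varepsilon .$$

The definitions for (d) and (e) are recalled in Sections 6 and 7. In [H2], the five parts are Proposition 5.1, Theorem 5.4, Propositions 5.3 and 6.3, Theorem 7.3 and Theorem 8.2. We do not treat the further results of that paper, such as those on completeness and the size of the boundary.

### The previous proof, and what is new

The only previous proof I know is Hamann's, which spans two papers. The first proves exponential divergence of geodesics [H1, §5] and deduces stability of quasi-geodesics from it [H1, §6]. The second imports stability and proves a quadrilateral lemma [H2, Lemma 4.2], from which transitivity follows. These arguments split into cases according to the directions of the paths involved, because "close to" and "close from" cannot be composed.

The present proof uses no result of [H1] or [H2], and no form of the classical Morse lemma. It makes three simplifications.

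1. **One triangle lemma.** Lemma 1 involves out-neighbourhoods only, so it can be iterated. It applies to both sides that enter a corner, and it does not need (B). Previously it was known for the side parallel to the composition of the other two, assuming (B) and with constant 6δ+2δf(δ+1) [H1, Lemma 3.4].
2. **No divergence theory.** Stability follows from one displayed estimate (Proposition 4). The chain inequality behind it is the one that [H2] already needs for (e).
3. **No quadrilateral lemma.** Transitivity takes two applications of Lemma 1, the same for rays and anti-rays. The comparison with the ends also takes two.

The proof also shows that (e) holds with $a=e^{18\delta\varepsilon}$, which does not depend on f.

Several ingredients are borrowed. Stepping back along a geodesic and sweeping along a side, as in Lemma 1, occur inside the proof of [H2, Lemma 4.2]. Lemma 2 is the covering argument of [GK2, Lemma 3.1] and [H1, Proposition 3.3]. Lemma 3 is Frink's argument [F]; see also [S]. The series in Proposition 4 is modelled on Karlsson's lemma on Floyd length [K, GP].

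## 2. Three lemmas

Put K = 5δ if X is a geodesic space and K = 6⌊δ⌋ if X is a digraph.

**Lemma 1.** *If a triangle has sides G, H, P, and G and H end at the same corner, then $G\subseteq B_K^+(H\cup P)$. Dually, if G and H start at the same corner, then $G\subseteq B_K^-(H\cup P)$.*

*Proof.* In a digraph we may replace δ by ⌊δ⌋. For δ = 0 the claim is the definition of hyperbolicity. Otherwise put σ = δ/2 in a geodesic space and σ = 1 in a digraph, so that 4δ+2σ ≤ K.

Every triangle as in the statement satisfies

$$G\subseteq B^+_{\ell(H)+2\delta+\sigma}(P).\tag{1}$$

Indeed, from any point of G go back along G by ℓ(H)+δ+σ, stopping at the start of G if it is reached first. The resulting point either lies on P or is too far from the end of G to lie in $B_\delta^-(H)$. In both cases it lies in $B^+_\delta(P)$.

Now let x be the start of G and let v ∈ G. Cut H at points $h_0,\dots,h_n$ into steps of length at most σ. Let i be least such that $d(h_i,b)\le\delta$ for some b on G at or after v; the index n qualifies. Put $h=h_{i-1}$, or $h=h_0$ if i = 0. Then d(h,b) ≤ δ+σ. Since $h_0\in P$ and $H\subseteq B^+_\delta(P)\cup B^-_\delta(G)$, the minimality of i leaves two possibilities.

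- d(p,h) ≤ δ for some p ∈ P. Apply (1) to the triangle formed by the part of G from x to b, a geodesic [p,b], and the part of P between x and p. Since d(p,b) ≤ 2δ+σ, we get $v\in B^+_{4\delta+2\sigma}(P)$.
- d(h,u) ≤ δ for some u on G before v. Apply (1) to the triangle formed by the part of G from u to b, [h,b] and [h,u]. We get $v\in B^+_{3\delta+2\sigma}([h,u])\subseteq B^+_{4\delta+2\sigma}(h)$. ∎

**Lemma 2.** *There is Λ = Λ(γ,c,δ,f) such that, if two points P(s), P(t) of a (γ,c)-quasi-geodesic lie in a ball of radius r, then |s−t| ≤ Λ(r+1).*

*Proof.* Let G be a geodesic between the two points, in the direction of P. With the centre of the ball it forms a triangle whose other sides have length at most r. Each of these is covered by at most r+1 out-balls of radius 1, and likewise by in-balls. By hyperbolicity, G is covered by at most 2(r+1) balls of radius δ+1. By (B), each contains at most f(δ+1)+1 of the points G(0), G(1), …. Hence ℓ(G) ≤ 2(r+1)(f(δ+1)+1). Finally, |s−t| ≤ γℓ(G)+c. ∎

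**Lemma 3.** *Let 1 ≤ a ≤ √2 and n ≥ 1. Suppose that numbers $w_{ij}\in[0,\infty]$, for 0 ≤ i < j ≤ n, satisfy $w_{ik}\le a\max(w_{ij},w_{jk})$ whenever i < j < k. Then $w_{0n}\le a^2\sum_{i<n}w_{i,i+1}$.*

*Proof.* Use induction on n. Call the sum T and assume it is finite. Take m < n largest with $\sum_{i<m}w_{i,i+1}\le T/2$. Then also $\sum_{i>m}w_{i,i+1}\le T/2$. By induction, $w_{0m}$ and $w_{m+1,n}$, where defined, are at most a²T/2 ≤ T. Also $w_{m,m+1}\le T$. At most two applications of the hypothesis give $w_{0n}\le a^2T$. ∎

## 3. Stability of quasi-geodesics

**Proposition 4.** *There is κ = κ(γ,c,δ,f) with the following property. If a (γ,c)-quasi-geodesic P and a geodesic G have the same start and the same end, then*

$$G\subseteq B^+_\kappa(P)\cap B^-_\kappa(P)\qquad\text{and}\qquad P\subseteq B^+_\kappa(G)\cap B^-_\kappa(G).$$

*Proof.* We may assume that P is nontrivial. Cut it at $p_0,\dots,p_n$ into steps of length 1, the last possibly shorter. Choose geodesics $G_{ij}=[p_i,p_j]$ for i < j, with $G_{0n}=G$. Fix θ > 0 with $e^{\theta K}\le\sqrt2$.

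Let v ∈ G and $D=\min_i d(p_i,v)$, which is finite. By Lemma 1, $G_{ik}\subseteq B_K^+(G_{ij}\cup G_{jk})$. So Lemma 3 applies to $w_{ij}=e^{-\theta d(G_{ij},v)}$ and gives

$$1=w_{0n}\le 2\sum_{i<n}e^{-\theta(d(p_i,v)-1)}\le 2\sum_{r\in\mathbb N,\ r\ge D}\bigl(\Lambda(r+1)+1\bigr)e^{-\theta(r-2)}.$$

In the last step we grouped the indices by $r=\lceil d(p_i,v)\rceil$ and counted each group by Lemma 2. The right side is a tail of a fixed convergent series, so D is at most a constant κ₀. Thus $G\subseteq B^+_{\kappa_0}(P)$, and dually $G\subseteq B^-_{\kappa_0}(P)$.

Now cut G at $g_0,\dots,g_m$, with m ≥ 1, into steps of length at most 1. Choose $t_i$ with $d(g_i,P(t_i))\le\kappa_0$, taking $t_0=0$ and $t_m=\ell(P)$. Every parameter t of P satisfies $t_i\le t\le t_{i+1}$ for some i. Both $P(t_i)$ and $P(t_{i+1})$ lie in $B^+_{\kappa_0+1}(g_i)$, so Lemma 2 gives

$$d(g_i,P(t))\le\kappa_0+\Lambda(\kappa_0+2)=:\kappa.$$

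The remaining inclusion is dual. ∎

## 4. The boundary and its invariance

For o ∈ X and W ⊆ X put $|W|_o=\min\{d(o,W),d(W,o)\}$. By the triangle inequality,

$$W\subseteq B^+_L(U)\cap B^-_L(V)\quad\Longrightarrow\quad |W|_o\ge\min\{|U|_o,|V|_o\}-L.\tag{2}$$

By Lemma 2, every quasi-ray R satisfies

$$|R(t)|_o\to\infty\quad\text{as }t\to\infty.\tag{3}$$

Suppose that R and Q are quasi-rays and $d(R(s_n),Q(t_n))$ is bounded. Then $s_n\to\infty$ if and only if $t_n\to\infty$. This follows from (3): bounded values of $s_n$ confine $Q(t_n)$ to an out-ball, and bounded values of $t_n$ confine $R(s_n)$ to an in-ball. So in condition (ii) below it suffices that one of the two sequences tends to infinity.

**Lemma 5.** *For quasi-rays R and Q the following are equivalent:*

(i) *R ≤ Q;*

(ii) *there are M and $s_n,t_n\to\infty$ with $d(R(s_n),Q(t_n))\le M$;*

(iii) *some tail of Q lies in $B_L^+(R)$ for some L.*

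*Proof.* For (i) ⇒ (ii), take o = R(0) and r = n in the definition of ≤. Conversely, (ii) together with (2) and (3) gives

$$\bigl|[R(s_n),Q(t_n)]\bigr|_o\to\infty\quad\text{for every }o,\tag{4}$$

and hence (i). The implication (iii) ⇒ (ii) is immediate.

Assume (ii) and fix n. Name the pairs $(R(s_0),Q(t_0))$ and $(R(s_n),Q(t_n))$ as (x,x′) and (y,y′), in such an order that R runs from x to y. Let G be a geodesic between x′ and y′ in the direction of Q. Whichever direction that is, Lemma 1 gives

$$G\subseteq B_K^+\bigl([x,x']\cup[x,y']\bigr),\qquad [x,y']\subseteq B_K^+\bigl([x,y]\cup[y,y']\bigr).$$

Hence $G\subseteq B^+_{2K+M}([x,y])$. By Proposition 4, the part of Q between $t_0$ and $t_n$ lies in $B^+_{2K+M+2\kappa}(R)$, where κ does not depend on n. Letting n → ∞ gives (iii). ∎

**Proof of (a).** Reflexivity follows from (ii). If R ≤ Q ≤ T, then (iii) for (R,Q) and (ii) for (Q,T) give (ii) for (R,T). ∎

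**Proof of (b).** Let φ be a (γ,c)-quasi-isometry and put A = γ+c. Let P be a finite (γ′,c′)-quasi-geodesic, or a quasi-ray with these constants. Cut P into unit steps (the last possibly shorter, if P is finite) at points $p_i$, indexed in the direction of travel. Join consecutive points $\varphi p_i$ by geodesics, and call the resulting path $\varphi_*P$. Its pieces have length at most A, and

$$\text{each of }\varphi(P),\ \varphi_*P\text{ lies in both }B_A^+\text{ and }B_A^-\text{ of the other.}\tag{5}$$

A subpath of $\varphi_*P$ from a point u on piece i to a point v on piece j has length at most A(j−i+1), and

$$j-i\le\gamma'd(p_i,p_{j+1})+c'\le\gamma'\gamma\,\bigl(d(u,v)+2A+c\bigr)+c'.$$

So $\varphi_*P$ is a quasi-geodesic with constants depending only on γ, c, γ′ and c′. The same estimate shows that it has infinite length if P has. Thus $\varphi_*$ sends rays to rays and anti-rays to anti-rays. By (5) and condition (ii), it preserves ≤.

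For y ∈ Y choose ψy ∈ X such that φψy is at distance at most c to and from y. Then ψ is a quasi-isometry, and ψφ and φψ move points a bounded distance in both directions. By (5) and condition (ii), $\psi_*\varphi_*R\approx R$ and $\varphi_*\psi_*Q\approx Q$ for all quasi-rays R in X and Q in Y. So $\varphi_*$ and $\psi_*$ induce mutually inverse order-preserving maps on each of the three boundaries. By (ii), these maps do not depend on the geodesics chosen. ∎

## 5. Ends and semigroups

A quasi-ray in a digraph visits each vertex finitely often, by (3). Erasing its loops gives an equivalent quasi-ray. So in this section we may assume that rays and anti-rays have no repeated vertices.

**Proof of (c).** If R ≤ Q, then each vertex lies on only finitely many of the paths in (4). Infinitely many of them are therefore pairwise disjoint, and R ≼ Q.

Now let all out-degrees be finite, and let $R=x_0x_1\dots$ be any ray. Put $h=d(x_0,\cdot)$ and choose geodesics $P_n=[x_0,x_n]$. By König's lemma there is a geodesic ray $Q=q_0q_1\dots$ each of whose initial segments begins infinitely many $P_n$.

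If R is quasi-geodesic, Proposition 4 gives $Q\subseteq B_\kappa^+(R)\cap B_\kappa^-(R)$. So Q ≈ R by Lemma 5.

For general R we show that Q lies in the same end. It suffices to find, for each r, a path from Q to R and a path from R to Q on both of which h > r. Since h is finite on these paths, disjoint ones can then be chosen successively.

Take an integer j > max{r, f(r+2K)}. Choose k such that $P_k$ begins with $q_0\dots q_j$. Then choose $m>h(x_k)+K$, and n > k such that $P_n$ begins with $q_0\dots q_m$. Let P and P′ be the parts of $P_k$ and $P_n$ from $q_j$ onwards. On both of them h ≥ j, so P is the required path from Q to R.

For $G=[x_k,x_n]$, Lemma 1 gives

$$P'\subseteq B_K^+(P\cup G),\qquad G\subseteq B_K^+(P\cup P').$$

By the choice of m, the vertex $q_m\in P'$ is not in $B^+_K(P)$. So we can go from $x_k$ to $q_m$ by following part of G and then at most K further edges. Each vertex v on this path has d(u,v) ≤ 2K for some u ∈ P ∪ P′. If h(v) ≤ r, then $x_0,u\in B^-_{r+2K}(v)$, and (B) gives j ≤ h(u) ≤ f(r+2K), a contradiction. So this is the required path from R to Q.

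The statements on anti-rays are dual. ∎

**Corollary.** *For a finitely generated right cancellative semigroup, all hyperbolic Cayley digraphs with respect to finite generating sets have the same boundary. It equals their geodesic boundary and refines their ends.*

*Proof.* In- and out-degrees are bounded by the number of generators. A geodesic with both ends in a ball of radius r is covered by at most 2(r+1) balls of radius δ+1, as in Lemma 2. So its number of vertices is bounded in terms of r, and (B) holds. Changing the finite generating set changes distances by a bounded factor. Now apply (b) and (c). ∎

## 6. The topologies

Lemma 1 and (2) give, for x → y → z and any choice of geodesics,

$$|[x,z]|_o\ge\min\{|[x,y]|_o,\ |[y,z]|_o\}-K.\tag{6}$$

We recall the definitions of [H2, §7]. For μ ∈ ∂X, let C(μ,o,r) be the set of y ∈ X with the following property: for some ray R ∈ μ, every point of R is reached from y by a geodesic avoiding $B^+_r(o)\cup B_r^-(o)$. Let N(μ,o,r) be the set of boundary points with a representative contained in C(μ,o,r). The *backward topology* is determined at ω ∈ ∂X by the sets

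$$\bigcup_{\mu\le\omega}N(\mu,o,r)\qquad(o\in X,\ r\ge0).$$

That is, a set is open if, for each of its points ω, it contains a finite intersection of these sets. The *forward topology* is dual.

We use these sets as neighbourhood systems, as the proofs in [H2] do. They are also called open there, which should not be taken literally: for the hyperbolic plane they are closed arcs of the circle.

**Proof of (d).** Keep the notation from the proof of (b). Given o′ ∈ Y and r′ ≥ 0, put o = ψo′. We claim that, for sufficiently large r,

$$\varphi_*N(\mu,o,r)\subseteq N(\varphi_*\mu,o',r')\quad\text{for all }\mu\in\partial X.$$

Since $\varphi_*$ preserves ≤, this gives backward continuity. Duality and the same argument for ψ then give (d).

By (2) and (5), $|P|_o\ge r$ implies $|\varphi_*P|_{o'}\ge m:=r/\gamma-2c-A$. Let Q ⊆ C(μ,o,r) be a quasi-ray and let $y'\in\varphi_*Q$. A geodesic contained in $\varphi_*Q$ leads from y′ to φy for some y ∈ Q. Let R ∈ μ witness that y ∈ C(μ,o,r), and let $z'\in\varphi_*R$. A geodesic contained in $\varphi_*R$ leads from φz to z′ for some z ∈ R.

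Each of Q, R and a suitable geodesic [y,z] has $|\cdot|_o\ge r$. Proposition 4, applied to $\varphi_*[y,z]$, and (2) give $|[\varphi y,\varphi z]|_{o'}\ge m-\kappa$, where κ depends only on γ, c and Y. Applying (6) twice gives

$$|[y',z']|_{o'}\ge m-\kappa-2K,$$

where K is the constant of Y. This exceeds r′ for large r, and then $\varphi_*Q\subseteq C(\varphi_*\mu,o',r')$. ∎

## 7. The visual pseudo-semimetric

Represent each point of X by a constant map on [0,∞), and each boundary point by its quasi-rays. Call a pair (R,Q) of representatives *joined* if for every N there are s,t ≥ N with R(s) → Q(t). For ξ,η ∈ X ∪ ∂X define, as in [H2, §8],

$$\rho_o(\xi,\eta)=\sup_{(R,Q)}\ \liminf_{s,t\to\infty}\bigl|[R(s),Q(t)]\bigr|_o,\qquad \rho^\varepsilon_S(\xi,\eta)=\max_{o\in S}e^{-\varepsilon\rho_o(\xi,\eta)}.$$

The supremum is over joined pairs representing (ξ,η). The lower limit is over all geodesics from R(s) to Q(t) that exist. If there is no joined pair, then $\rho_o=-\infty$ and $\rho_S^\varepsilon=\infty$; this convention is implicit in [H2, §9]. Put

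$$d_{S,\varepsilon}(\xi,\eta)=\inf\Bigl\{\sum_{i<n}\rho_S^\varepsilon(\xi_i,\xi_{i+1}) : n\ge0,\ \xi_0=\xi,\ \xi_n=\eta\Bigr\}.$$

This function vanishes on the diagonal and satisfies the triangle inequality, so it is a pseudo-semimetric. The diagonal of X has to be excluded in (e), and also in [H2], because $\rho_S^\varepsilon(x,x)>0$ when S is a base.

Fix o and write |·| for $|\cdot|_o$. For a quasi-ray R,

$$\bigl|[R(s),R(t)]\bigr|\to\infty\quad\text{as }s,t\to\infty,\text{ over all such geodesics that exist.}\tag{7}$$

For geodesics in the direction of R, this follows from Proposition 4, (2) and (3). A geodesic in the opposite direction lies in both $B_K^+$ and $B_K^-$ of one in the direction of R, by Lemma 1 with a trivial side. So (2) applies again.

It remains to extend (6) to the boundary.

**Lemma 6.** *For all ξ,η,ζ ∈ X ∪ ∂X we have $\rho_o(\xi,\zeta)\ge\min\{\rho_o(\xi,\eta),\rho_o(\eta,\zeta)\}-3K$.*

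*Proof.* Let m be a real number below the minimum. Choose joined pairs (R,U) for (ξ,η) and (V,Q) for (η,ζ) whose lower limits exceed m. After passing to tails, every geodesic from R to U or from V to Q has |·| > m. By (7), we may assume the same for geodesics with both ends on R, if R is not constant, and likewise for Q.

Call (s,t) *good* if R(s) → u → v → Q(t) for some u ∈ U and v ∈ V such that u = v or some geodesic [u,v] has |[u,v]| > m. By (6), a good pair has |[R(s),Q(t)]| ≥ m−2K for every choice of geodesic.

*There are good pairs with both entries arbitrarily large.* This is clear if η ∈ X. Otherwise U ≤ V, so for some fixed M we can choose three connections

$$R(s)\to u,\qquad u'\to v'\ \text{ with }d(u',v')\le M,\qquad v\to Q(t)$$

with u,u′ ∈ U and v′,v ∈ V, each arbitrarily far out. We want U to run from u to u′, and V to run from v′ to v. Each of these two demands is met by choosing one of two consecutive connections after the other and farther out. Some order of the three choices therefore meets both. Far enough out, [u,u′], [u′,v′] and [v′,v] all have |·| > m+2K, by (7) and (4). Then |[u,v]| > m by (6), so (s,t) is good.

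In particular, (R,Q) is joined. Fix a good pair (s₀,t₀), and let G = [R(s),Q(t)] with s ≥ s₀ and t ≥ t₀. It suffices to show that |G| ≥ m−3K.

Choose a good pair (s₁,t₁) with s₁ ≥ s and t₁ ≥ t. A pair stays good when its point on R is moved against the direction of R, or its point on Q is moved in the direction of Q. So (s,t) inherits goodness from (s₀,t₀) or from (s₁,t₁), unless R and Q are both rays or both anti-rays. By duality we may assume that both are rays. Then (s₀,t) and (s,t₁) are good, and Lemma 1 gives

$$G\subseteq B_K^+\bigl([R(s_0),R(s)]\cup[R(s_0),Q(t)]\bigr)\ \cap\ B_K^-\bigl([R(s),Q(t_1)]\cup[Q(t),Q(t_1)]\bigr).$$

All four geodesics on the right have |·| ≥ m−2K. By (2), |G| ≥ m−3K. ∎

**Proof of (e).** Put C = 12δ+4δf(δ+1). If ∂X ≠ ∅, then X has arbitrarily long geodesics, so f(δ+1) ≥ ⌊δ⌋+1. With either value of K, this gives 3K ≤ C. If ∂X = ∅, we use (6) in place of Lemma 6, and K ≤ C. In both cases

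$$\rho_S^\varepsilon(\xi,\zeta)\le a\max\{\rho_S^\varepsilon(\xi,\eta),\rho_S^\varepsilon(\eta,\zeta)\}.$$

For distinct points, Lemma 3 applied to each chain gives $a^{-2}\rho^\varepsilon_S\le d_{S,\varepsilon}$, and the one-step chain gives $d_{S,\varepsilon}\le\rho_S^\varepsilon$. On the diagonal of ∂X both functions vanish, by (7). Finally, $3-2a\le a^{-2}$ because $a+a+a^{-2}\ge3$. ∎

Since 3K ≤ 18δ, the same proof works with C = 18δ.

## References

[F] A. H. Frink, Distance functions and the metrization problem, *Bull. Amer. Math. Soc.* 43 (1937), 133–142.

[GP] V. Gerasimov and L. Potyagailo, Quasiconvexity in the relatively hyperbolic groups, arXiv:1103.1211.

[GK1] R. Gray and M. Kambites, Groups acting on semimetric spaces and quasi-isometries of monoids, *Trans. Amer. Math. Soc.* 365 (2013), 555–578.

[GK2] R. Gray and M. Kambites, A strong geometric hyperbolicity property for directed graphs and monoids, *J. Algebra* 420 (2014), 373–401.

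[H1] M. Hamann, Quasi-isometry invariance of hyperbolicity in semimetric spaces, digraphs and semigroups, arXiv:2110.13049.

[H2] M. Hamann, A boundary for hyperbolic digraphs and semigroups, arXiv:2403.06127.

[K] A. Karlsson, Free subgroups of groups with nontrivial Floyd boundary, *Comm. Algebra* 31 (2003), 5361–5376.

[S] V. Schroeder, Quasi-metric and metric spaces, arXiv:math/0607304.

[Z] J. Zuther, Ends in digraphs, *Discrete Math.* 184 (1998), 225–244.
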